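# $m$-Cambrian semilattices for all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sortable elements were extended from finite to arbitrary Coxeter groups in (Reading, Speyer, 2011), and from finite Coxeter groups to their Artin monoids in (Stump, Thomas, Williams, 2015). The common generalization was left open in (Reading, Thummar, 2026), because the available tools require finiteness.

We provide this generalization. In every Artin monoid, the sortable elements with at most $m$ Garside factors form a sub-semilattice and a meet-quotient of the $m$-weak order. They are encoded by multichains of finite parabolic subgroups, which are compared by two local conditions. We determine the cover relations, and show that every interval is EL-shellable, with the homotopy type of a point or a sphere. The proofs follow a greedy algorithm that needs no longest element.

## 1. Introduction

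Reading's Cambrian lattices [6] extend the Tamari lattice to all finite Coxeter groups $W$. They can be realized as the weak order on the $c$-sortable elements, where $c$ is a Coxeter element. This construction has been generalized in two directions. Reading and Speyer [8] removed the assumption that $W$ is finite. Stump, Thomas and Williams [10] kept it, but replaced $W$ by its Artin monoid, and obtained the *$m$-Cambrian lattices*.

Reading and Thummar [9] recently showed that the $m$-Cambrian lattices are meet-quotients of the $m$-weak order, and described their join-irreducible elements. They expect their results to extend to *$m$-Cambrian semilattices* of infinite Coxeter groups, but note that the necessary theory of sortable elements exists only for finite $W$ [9, Section 1].

In this article we solve this problem for every $W$, $c$ and $m$. We show that sortable elements form a sub-semilattice and a meet-quotient of the $m$-weak order (Theorem 3.1). We then give a combinatorial model with a comparison criterion (Theorem 3.2), determine the topology of intervals (Theorem 3.4), and describe all cover relations (Theorem 5.1).

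The method comes from Chenevière, Fang and Henriet [3], who treat finite $W$. They compare two elements by a greedy algorithm, which rotates the lower element at the first place where the two disagree. They analyze it by shifting the Coxeter element and restricting to parabolic subgroups, and they obtain a unique increasing chain and a criterion with a vertical and a diagonal condition. Their setting is built on the longest element of $W$. In an infinite group there is no such element, and a rotation may fail to exist. We show that all Garside factors of a sortable element after the first lie in a finite parabolic subgroup. The existence of a rotation is then decided in $W$, and the algorithm can be run in the monoid.

For finite $W$, the sublattice property, the bijection with multichains, and versions of Propositions 4.1 and 4.3 are due to [10]. In that case the criterion and the increasing chains are due to [3]. The case $m=1$ of Theorem 3.1 is in [8], and we use it. The case $m=1$ of Theorem 3.4, with the same labelling, is due to Kallipoliti and Mühle [4]. Closure under existing joins for infinite $W$ is also stated in [9], and we claim no priority for it.

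Section 2 fixes the notation and Section 3 states the main results. These are proved in Section 4. Section 5 treats cover relations and their consequences.

## 2. Preliminaries

### 2.1 Coxeter groups and Artin monoids

Let $(W,S)$ be a Coxeter system with $S$ finite. We write $\ell$ for the length, $\operatorname{Inv}(w)$ for the set of left inversions, and $\le$ for the right weak order, which is inclusion of inversion sets. For $J\subseteq S$, the greatest element $w_J$ of $W_J$ below $w$ satisfies $\operatorname{Inv}(w_J)=\operatorname{Inv}(w)\cap W_J$. We put $\langle s\rangle=S\setminus\{s\}$. We use the geometric representation, with simple roots $\alpha_s$ and form $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{s,t})$. The positive root of a reflection $r$ is $\beta_r$.

Let $D(w)$ be the set of right descents of $w$. The *cover reflections* and the *cover subgroup* of $w$ are
$$\operatorname{cov}(w)=wD(w)w^{-1},\qquad P(w)=wW_{D(w)}w^{-1}.$$
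The pair $(P(w),\operatorname{cov}(w))$ is a finite Coxeter system, with simple roots $\beta_{wtw^{-1}}=-w\alpha_t$. All its reflections lie in $\operatorname{Inv}(w)$. When an element is taken in $P(w)$, its inversions and cover reflections refer to this system.

We need three elementary facts.

* **(C1)** If $s\le w$, then $\operatorname{cov}(sw)=s\,(\operatorname{cov}(w)\setminus\{s\})\,s$.
* **(C2)** If $\operatorname{cov}(w)\subseteq W_J$, then $w\in W_J$. Hence a linear form that is nonnegative on the simple roots and vanishes on the roots of $\operatorname{cov}(w)$ also vanishes on those of $\operatorname{Inv}(w)$.
* **(C3)** There is a linear form that is nonnegative on the roots of $\operatorname{Inv}(w)$ and vanishes on $\beta_r$ exactly when $r\in P(w)$.

For (C1), note that $t\in D(w)$ remains a descent of $sw$ unless $wt=sw$. For (C2), if $w\neq w_J$, the last step of a saturated chain from $w_J$ to $w$ gives a cover reflection outside $W_J$. For (C3), send $\beta$ to minus the sum of the coordinates of $w^{-1}\beta$ outside $D(w)$.

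The *Artin monoid* $B$ is generated by $S$, subject to the braid relations only. We use $a,b,x,y,z$ for its elements, and $\mathbf w$ for the lift of $w\in W$ given by a reduced word. The following facts are standard [2, 5].

* The monoid $B$ is cancellative. In the prefix order $\le$, any two elements have a meet, and they have a join if they have a common upper bound. Left multiplication preserves both.
* Each $x$ has a greatest prefix of the form $\mathbf w$, and $w$ is called its *head*. In particular, a join of lifts is a lift. The head of $\mathbf w y$ is $w$ if and only if every generator below $y$ lies in $D(w)$.
* The submonoid $B_J$ generated by $J$ is the Artin monoid of $W_J$. It is closed under factors and existing joins, so each $x$ has a greatest prefix $x_J$ in $B_J$.
* If every letter of $K\subseteq S$ is a suffix of $x$, then $W_K$ is finite and the lift $\Delta_K$ of its longest element is a suffix of $x$. Moreover, $\Delta_KB_K=B_K\Delta_K$.

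Removing heads repeatedly gives the *Garside factors* of $x$. For $m\le\infty$, the *$m$-weak order* $\operatorname{Weak}^{(m)}(W)$ consists of the elements with at most $m$ factors. It is an order ideal of $B$ closed under existing joins [9, Proposition 4.4].

Given a word $s_1\cdots s_k$ for $x$ and a reflection $r$, let $N_x(r)$ be the number of indices $i$ with $s_1\cdots s_i\cdots s_1=r$ in $W$. This number is invariant under braid moves. Clearly $x\le y$ implies $N_x\le N_y$, and $N_{\mathbf w}$ is the indicator function $1_{\operatorname{Inv}(w)}$.

### 2.2 Sortable elements

Fix a reduced word $\mathsf c$ for a Coxeter element $c$. To *sort* $x\in B$, read $\mathsf c^\infty$ from left to right. Take a letter if the word taken so far, followed by this letter, represents a prefix of $x$, and skip it otherwise. Let $\operatorname{pos}(x)$ be the set of positions taken. The element $x$ is *$c$-sortable* if no letter is taken after having been skipped. This property is unchanged by commutations in $\mathsf c$. An element $w\in W$ is $c$-sortable if $\mathbf w$ is.

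For elements of $B_J$, sortability depends only on the restriction of $c$ to $J$. If $s$ is initial in $c$, we always write $c'=scs$. The definition gives two rules.

* **Shift.** If $\mathbf s\le x$, then $x$ is $c$-sortable if and only if $\mathbf s^{-1}x$ is $c'$-sortable.
* **Restriction.** If $\mathbf s\not\le x$ and $x$ is $c$-sortable, then $x\in B_{\langle s\rangle}$.

Our inductions run over all Coxeter systems and all Coxeter elements at once. We use the following results on the group $W$.

**Theorem 2.1** (Reading and Speyer [8, Propositions 2.20, 3.13, 5.3, 5.4 and Theorem 7.1]).

(a) *If $u\vee v$ exists, then $(u\vee v)_J=u_J\vee v_J$.*

(b) *If $w$ is $c$-sortable, so is $w_J$.*

(c) *If $u$ and $v$ are $c$-sortable and $u\vee v$ exists, then it is $c$-sortable.*

(d) *Let $w$ be $c$-sortable. Suppose that $s$ is final in $c$ and $s\le w$, or that $s$ is initial in $c$ and $s\in\operatorname{cov}(w)$. Then $w=s\vee w_{\langle s\rangle}$ and $\operatorname{cov}(w)=\{s\}\cup\operatorname{cov}(w_{\langle s\rangle})$.*

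As in [8], let $\omega_c$ be the skew-symmetric form with $\omega_c(\alpha_s,\alpha_t)=-(\alpha_s,\alpha_t)$ when $s$ precedes $t$ in $\mathsf c$. It determines $c$. For $s$ initial, a computation on simple roots gives $\omega_{c'}(s\beta,s\gamma)=\omega_c(\beta,\gamma)$.

**Lemma 2.2.** *If $w$ is $c$-sortable, there is a unique Coxeter element $c_w$ of $P(w)$ whose form is the restriction of $\omega_c$.*

*Proof.* We induct on the rank, then on $\ell(w)$. Let $s$ be initial. If $s\not\le w$, we restrict to $W_{\langle s\rangle}$. If $s\in\operatorname{cov}(w)$, Theorem 2.1(d) gives $c_w=s\,c_{w_{\langle s\rangle}}$, because $\omega_c(\alpha_s,\beta)=-(\alpha_s,\beta)$ for every root $\beta$ of $W_{\langle s\rangle}$. Otherwise (C1) gives $c_w=s\,c'_{sw}\,s$. ∎

In particular, for $c$-sortable $v$ and $w$, the elements $c_v$ and $c_w$ have the same restriction to $\operatorname{cov}(v)\cap\operatorname{cov}(w)$.

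## 3. The $m$-Cambrian semilattice

For $1\le m\le\infty$, the *$m$-Cambrian semilattice* $\operatorname{Camb}^{(m)}(W,c)$ is the poset of $c$-sortable elements of $\operatorname{Weak}^{(m)}(W)$. Our first result justifies the name.

**Theorem 3.1.** *The set $\operatorname{Camb}^{(m)}(W,c)$ is closed under meets in $B$, under existing joins in $B$, and under the maps $x\mapsto x_J$. Every $x\in B$ has a greatest $c$-sortable prefix $\pi(x)$, and*
$$\pi(x\wedge y)=\pi(x)\wedge\pi(y),\qquad \pi(x_J)=\pi(x)_J.$$
*Thus $\operatorname{Camb}^{(m)}(W,c)$ is both a sub-semilattice and a meet-quotient of $\operatorname{Weak}^{(m)}(W)$.*

An *$m$-multichain* is a sequence $(u_1,\dots,u_m)$ of $c$-sortable elements of $W$ with $P(u_1)\supseteq\dots\supseteq P(u_m)$. For $m=\infty$, we require $u_i=e$ for large $i$. By convention $P(u_0)=W$, and $u_i=e$ for $i>m$. For two $m$-multichains $(u_i)$ and $(v_i)$, consider the following conditions.

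1. **Vertical condition:** $u_i\le v_i$ for all $i\geq1$.
2. **Diagonal condition:** $P(u_{i+1})\subseteq P(v_i)$ for all $i\geq1$.

For finite $W$, cover subgroups of sortable elements correspond to noncrossing partitions [7], and inclusion corresponds to the absolute order. These are then the conditions of [3], with the indices reversed.

**Theorem 3.2.** *There is a bijection $x\mapsto(u_i)$ from $\operatorname{Camb}^{(m)}(W,c)$ to the set of $m$-multichains such that, for all $i\ge1$,*
$$\{r : N_x(r)\ge i\}=\operatorname{Inv}(u_i)\cap P(u_{i-1}).\tag{1}$$
*If $x\mapsto(u_i)$ and $y\mapsto(v_i)$, then $x\le y$ if and only if the vertical and diagonal conditions hold.*

**Example 3.3.** Take the affine group $\widetilde A_2$ with $c=rst$ and $m=2$. The elements $x=\mathbf{rss}$, $y=\mathbf{rstst}$ and $y'=\mathbf{rstt}$ correspond to $(rs,rs)$, $(rsts,rs)$ and $(rst,rst)$. Both $(x,y)$ and $(x,y')$ satisfy the vertical condition. The generator $rsr$ of $P(rs)$ lies in $P(rsts)$ but not in $P(rst)$. Hence $x\le y$ and $x\not\le y'$. Indeed, $y=\mathbf{rssts}$.

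For $x<y$, let $\lambda(x,y)$ be the first position at which $\operatorname{pos}(x)$ and $\operatorname{pos}(y)$ differ. We label each cover relation of $\operatorname{Camb}^{(m)}(W,c)$ by $\lambda$, and call a saturated chain *$\mathsf c$-increasing* if its labels increase.

**Theorem 3.4.** *Every interval of $\operatorname{Camb}^{(m)}(W,c)$ has a unique $\mathsf c$-increasing maximal chain. This chain is lexicographically first and has the greatest possible length. There is at most one maximal chain with weakly decreasing labels. Hence every closed interval is EL-shellable, and every open interval is contractible or homotopy equivalent to a sphere.*

## 4. Proofs

We first state a factorization of sortable elements and a local rotation lemma, and use them to run the greedy algorithm. We then prove these two statements, and finally derive the comparison criterion. By the properties of $\operatorname{Weak}^{(m)}(W)$, it suffices to prove Theorems 3.1 and 3.4 for $m=\infty$.

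### 4.1 The greedy algorithm

For $X\subseteq\operatorname{cov}(w)$, let $B(X)$ be the Artin monoid of the Coxeter system generated by $X$. For $z\in B(\operatorname{cov}(w))$, rename each letter $r$ of $z$ as $w^{-1}rw$ to get an element $b\in B_{D(w)}$, and put
$$w*z=\mathbf w\,b .$$
The head of $w*z$ is $w$, and its other Garside factors are those of $z$, renamed. Moreover,
$$N_{w*z}=1_{\operatorname{Inv}(w)}+N_z,\tag{2}$$
where $N_z$ is computed in $P(w)$. In particular, the support of $N_{w*z}$ is $\operatorname{Inv}(w)$.

The next two statements are proved in Section 4.2.

**Proposition 4.1.** *The $c$-sortable elements of $B$ are exactly the elements $w*z$, where $w\in W$ is $c$-sortable and $z\in B(\operatorname{cov}(w))$ is $c_w$-sortable.*

**Lemma 4.2 (Local rotation lemma).** *Let $x=w*z$ be $c$-sortable.*

(a) *For every $J\subseteq S$, the element $x_J$ is $c$-sortable.*

(b) *Let $s$ be initial in $c$, with $\mathbf s\not\le x$. Then $\mathbf s\vee x$ exists if and only if $s\vee w$ exists in $W$. In that case*
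$$\operatorname{cov}(s\vee w)=\{s\}\cup\operatorname{cov}(w),\qquad \mathbf s\vee x=(s\vee w)*z,\qquad(\mathbf s\vee x)_{\langle s\rangle}=x,$$
*and $\mathbf s\vee x$ is $c$-sortable and covers $x$ in $\operatorname{Camb}^{(\infty)}(W,c)$.*

We call $\mathbf s\vee x$ the *rotation* of $x$ at $s$. Given $c$-sortable $x$ and $y$, the *greedy algorithm* takes the first letter $s$ of $\mathsf c$ and proceeds as follows.

* If $\mathbf s$ is below neither element, restrict to $W_{\langle s\rangle}$.
* If $\mathbf s$ is below both, replace $(c,x,y)$ by $(c',\mathbf s^{-1}x,\mathbf s^{-1}y)$.
* If $\mathbf s$ is below $y$ only, replace $x$ by its rotation, and abort if there is none.
* If $\mathbf s$ is below $x$ only, abort.

These steps are repeated, and the algorithm accepts when the rank reaches $0$. It terminates because each rotation is followed by a shift, which shortens $y$. Each step preserves the truth value of $x\le y$, and an abort occurs only when $x\not\le y$. So the algorithm accepts exactly when $x\le y$.

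**Proposition 4.3.** *For $c$-sortable $x$ and $y$, we have $x\le y$ if and only if $N_x\le N_y$.*

*Proof.* Assume $N_x\le N_y$. We show that the algorithm preserves this inequality and never aborts. Restrictions and shifts clearly preserve it. If $\mathbf s\le x$, then $N_y(s)\ge1$, so $y\notin B_{\langle s\rangle}$ and $\mathbf s\le y$.

Suppose that $\mathbf s$ is below $y$ only. Write $x=w*z$, and let $v$ be the head of $y$. Comparing supports gives $w\le v$, and we also have $s\le v$. Hence $s\vee w$ exists and lies below $v$, so the rotation exists. By (2) and Lemma 4.2(b),
$$N_{\mathbf s\vee x}=\max(N_x,1_{\operatorname{Inv}(s\vee w)})\le N_y.$$
The converse holds for all elements of $B$. ∎

*Proof of Theorem 3.1.* Closure under $x\mapsto x_J$ is Lemma 4.2(a). Let $x$ and $y$ be $c$-sortable, and let $s$ be initial.

For meets, we induct on the rank, then on $\ell(x)$. If $\mathbf s$ is below both elements, we shift. Otherwise we may assume $x\in B_{\langle s\rangle}$. Then $x\wedge y=x\wedge y_{\langle s\rangle}$ is a meet of sortable elements in smaller rank.

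For joins, we induct on the rank, then on $\ell(x\vee y)$. If $\mathbf s$ is below neither element, we restrict. Otherwise $x\vee y=(\mathbf s\vee x)\vee(\mathbf s\vee y)$. Both terms are sortable by Lemma 4.2(b), and we shift.

The join of all sortable prefixes of an element $x\in B$ is therefore sortable, and this is $\pi(x)$. Both $\pi(x\wedge y)$ and $\pi(x)\wedge\pi(y)$ are the greatest sortable common prefix of $x$ and $y$. Both $\pi(x_J)$ and $\pi(x)_J$ are the greatest sortable prefix of $x$ in $B_J$. ∎

*Proof of Theorem 3.4.* Let $x<y$ and $k=\lambda(x,y)$. The two sorting procedures take the same word $a$ before position $k$. If the letter at position $k$ were taken for $x$, it would also be taken for $y$. So $k\in\operatorname{pos}(y)\setminus\operatorname{pos}(x)$, and the indicator vector of $\operatorname{pos}$ increases lexicographically along chains. It follows that all elements of $[x,y]$ agree before position $k$. It also follows that $k$ is the smallest label of every maximal chain of $[x,y]$, and occurs in it exactly once.

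Remove the prefix $a$ by shifts, and discard the letters skipped before $k$ by restrictions. This preserves the interval and the relative order of its labels. We may thus assume that $k=1$, so that the first letter $s$ satisfies $\mathbf s\not\le x$ and $\mathbf s\le y$.

By Lemma 4.2(b), the covers labelled $1$ are exactly the rotations $b\lessdot\mathbf s\vee b$, and $b$ is determined by $\mathbf s\vee b$. So in $[x,y]$, exactly one such cover starts at $x$, and at most one ends at $y$.

An increasing chain must start with $x\lessdot\mathbf s\vee x$, and so must the lexicographically first chain. All later labels are larger. A weakly decreasing chain must end with the cover labelled $1$. The assertions on these chains follow by induction on $\ell(y)-\ell(x)$.

For the length, we reorder an arbitrary maximal chain $x=x_0\lessdot\dots\lessdot x_n=y$. If $x_j\lessdot x_{j+1}$ is its step labelled $1$, then
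$$\mathbf s\vee x_0<\dots<\mathbf s\vee x_j=x_{j+1}<\dots<x_n$$
is a chain of length $n-1$ from $\mathbf s\vee x$ to $y$. By the same induction, the increasing chain from $x$ to $y$ has length at least $n$.

Finally, an open interval of an EL-labelled poset is homotopy equivalent to a wedge of spheres, one for each weakly decreasing maximal chain [1, Theorem 5.9]. ∎

### 4.2 The local rotation lemma

We begin by describing the shift on elements of the form $w*z$. We write $z^s$ for the element obtained by conjugating each letter of $z$ by $s$.

**Lemma 4.4.** *Let $s$ be initial in $c$.*

(a) *Let $v$ be $c'$-sortable with $s\not\le v$, and let $w=sv$. Conjugation by $s$ maps $\operatorname{cov}(v)$ onto $\operatorname{cov}(w)\setminus\{s\}$, and maps $c'_v$ to the restriction of $c_w$. Moreover, $\mathbf s\,(v*z)=w*z^s$.*

(b) *An element $w$ is $c'$-sortable with $s\le w$ if and only if it is $c$-sortable with $s\in\operatorname{cov}(w)$. In that case $s$ is initial in $c_w$, we have $c'_w=sc_ws$, and $\mathbf s\,(w*z)=w*(\mathbf sz)$.*

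*Proof.* Part (a) follows from (C1), the invariance of $\omega$, and the definition of $*$.

In (b), either hypothesis gives $w=s\vee w_{\langle s\rangle}$ and $\operatorname{cov}(w)=\{s\}\cup\operatorname{cov}(w_{\langle s\rangle})$, by Theorem 2.1(d). Since $c$ and $c'$ agree on $\langle s\rangle$, Theorem 2.1(b,c) shows that $w$ is sortable for both. As in Lemma 2.2, we get $c_w=s\,c_{w_{\langle s\rangle}}$ and $c'_w=c_{w_{\langle s\rangle}}s$. Put $t=w^{-1}sw$ and $v=sw$. Then $\mathbf w=\mathbf{sv}=\mathbf{vt}$, so $\mathbf{sw}=\mathbf{wt}$, which gives the last formula. ∎

*Proof of Proposition 4.1.* We prove both inclusions by induction on the rank, then on the length. Let $s$ be initial. In both directions, an element that is not above $\mathbf s$ lies in $B_{\langle s\rangle}$, and we restrict.

Let $x\ge\mathbf s$ be $c$-sortable. By induction, $\mathbf s^{-1}x=v*z$, where $v$ is $c'$-sortable and $z$ is $c'_v$-sortable. If $s\not\le v$, then $x=(sv)*z^s$. If $s\le v$, then $x=v*(\mathbf sz)$. By Lemma 4.4, both expressions have the required form.

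Conversely, let $x=w*z$ have this form, with $s\le w$. Suppose first that $s\in\operatorname{cov}(w)$ and $z=\mathbf sz'$. Then $x=\mathbf s\,(w*z')$, and $w*z'$ is $c'$-sortable by Lemma 4.4(b) and induction. In the remaining case $z$ does not use the letter $s$, because $s$ is either absent from $\operatorname{cov}(w)$ or initial in $c_w$. Then $x=\mathbf s\,((sw)*z^s)$, and the second factor is $c'$-sortable by Lemma 4.4(a) and induction. In both cases $x$ is $c$-sortable. ∎

The next lemma does not involve $c$.

**Lemma 4.5.**

(a) *Let $w\le v=wu$, and let $z\in B(\operatorname{cov}(w)\cap\operatorname{cov}(v))$. Then*
$$v*z=(w*z)\,\mathbf u=(w*z)\vee\mathbf v.$$

(b) *Let $z\in B(\operatorname{cov}(v))$, let $J\subseteq S$, and put $X=\operatorname{cov}(v)\cap W_J$. Then $X\subseteq\operatorname{cov}(v_J)$ and $(v*z)_J=v_J*z_X$.*

*Proof.* (a) For a letter $r$ of $z$, put $t=w^{-1}rw$ and $t'=v^{-1}rv$. Then $tu=ut'$. This product is reduced, because $t\in D(w)$ and $wu$ is reduced. Hence $\mathbf{tu}=\mathbf{ut'}=\mathbf t\vee\mathbf u$. Applying this letter by letter gives the first equality. It also gives $b\vee\mathbf u=b\mathbf u$ for every product $b$ of such letters $t$, by induction from $(\mathbf tb)\vee\mathbf u=\mathbf t(b\vee\mathbf u)$. This is the second equality.

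(b) Put $w=v_J$ and $v=wu$. For $r\in X$, we have $\operatorname{Inv}((rv)_J)=\operatorname{Inv}(w)\setminus\{r\}$, so $r\in\operatorname{cov}(w)$. Write $z=z_Xz'$. By (a),
$$v*z=(w*z_X)\,\mathbf u\,b,$$
where $b\in B_{D(v)}$ is $z'$ renamed. Since $w*z_X\in B_J$, it suffices to show that no $t\in J$ is a prefix of $\mathbf ub$.

Suppose that $t$ is such a letter. Then $t\not\le u$, and $\mathbf t\vee\mathbf u=\mathbf{up}$ with $up$ reduced and $\mathbf p\le b$. So $\gamma=u^{-1}\alpha_t$ is the positive root of an inversion of $p\in W_{D(v)}$. Write $\gamma=\sum_{t'\in D(v)}k_{t'}\alpha_{t'}$ with $k_{t'}\ge0$. The root
$$w\alpha_t=v\gamma=-\sum_{t'}k_{t'}\,\beta_{vt'v^{-1}}$$
is supported on $J$. Hence $k_{t'}>0$ forces $vt'v^{-1}\in X$. For such $t'$ the root $u\alpha_{t'}$ is simple, since $X\subseteq\operatorname{cov}(w)$. From $\alpha_t=\sum k_{t'}u\alpha_{t'}$ we conclude that $\gamma=\alpha_{t'}$ for one such $t'$. Then $\mathbf t'\le\mathbf p\le b$, so a letter of $X$ is a prefix of $z'$. This contradicts the maximality of $z_X$. ∎

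*Proof of the local rotation lemma (Lemma 4.2).* (a) We induct on the length, the case $x=e$ being trivial. We have $x_J=w_J*z_X$ by Lemma 4.5(b). Here $w_J$ is $c$-sortable, and $z_X$ is $c_w$-sortable by induction. Since $c_w$ and $c_{w_J}$ agree on $X$, Proposition 4.1 applies.

(b) If $\mathbf s\vee x$ exists, its head lies above $s$ and $w$. Conversely, suppose that $v=s\vee w$ exists. As $w\in W_{\langle s\rangle}$, Theorem 2.1(c) shows that $v$ is sortable for both $c$ and $c'$. Theorem 2.1(a,d) then gives $v_{\langle s\rangle}=w$ and $\operatorname{cov}(v)=\{s\}\cup\operatorname{cov}(w)$.

By Lemma 4.5(a), we have $v*z=x\vee\mathbf v=x\vee\mathbf s$. This element is $c$-sortable by Proposition 4.1, and its projection to $B_{\langle s\rangle}$ is $x$ by Lemma 4.5(b).

Let $y$ be sortable with $x\le y\le\mathbf s\vee x$. If $\mathbf s\le y$, then $y=\mathbf s\vee x$. Otherwise $y\in B_{\langle s\rangle}$, so $y\le(\mathbf s\vee x)_{\langle s\rangle}=x$. ∎

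### 4.3 The comparison criterion

Proposition 4.1 places successive Garside factors in smaller and smaller Coxeter groups. To compare two elements, we bring these factors back into $W$.

**Lemma 4.6.** *For $c$-sortable $u,v\in W$, we have $u\le v$ if and only if $\operatorname{cov}(u)\subseteq\operatorname{Inv}(v)$. In particular, $u$ is determined by $\operatorname{cov}(u)$.*

*Proof.* Necessity is clear. For sufficiency, we induct on the rank, then on $\ell(v)$. Let $s$ be initial. If $s\not\le u$, then $u\in W_{\langle s\rangle}$, and induction gives $u\le v_{\langle s\rangle}$. If $s\le u$, then $\operatorname{cov}(u)\not\subseteq W_{\langle s\rangle}$ by (C2), so $s\le v$. By (C1) we have $\operatorname{cov}(su)\subseteq\operatorname{Inv}(sv)$, and we shift. ∎

Fix a $c$-sortable $w$. We say that a $c$-sortable $u\in W$ *matches* a $c_w$-sortable $p\in P(w)$ if
$$\operatorname{cov}(u)=\operatorname{cov}(p)\quad\text{and}\quad\operatorname{Inv}(u)\cap P(w)=\operatorname{Inv}(p).$$

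**Proposition 4.7.** *Matching is a bijection between the $c$-sortable $u\in W$ with $P(u)\subseteq P(w)$ and the $c_w$-sortable elements of $P(w)$.*

*Proof.* Put $P=P(w)$. By Lemma 4.6, each element has at most one match. We show:

* **(A)** every $c_w$-sortable $p$ has a match;
* **(B)** every $c$-sortable $u$ with $\operatorname{cov}(u)\subseteq P$ has a match.

We prove (A) first, by lexicographic induction on $(|S|,\ell(w),\ell(p))$, and then (B), by induction on $(|S|,\ell(w),\ell(u))$. Given (A) and Lemma 4.6, it suffices in (B) to find a sortable $p$ with $\operatorname{cov}(p)=\operatorname{cov}(u)$. The two inductions have the same cases. Let $s$ be initial in $c$.

*Case 1: $s\not\le w$.* Then $w\in W_{\langle s\rangle}$, and also $u\in W_{\langle s\rangle}$ by (C2). We restrict.

*Case 2: $s\le w$ and $s\notin\operatorname{cov}(w)$.* Then $s\notin P$, since $\alpha_s$ is not a nonnegative combination of other positive roots. Conjugation by $s$ identifies $(P,c_w)$ with $(P(sw),c'_{sw})$.

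For (A), let $u'$ match $sps$ relative to $(sw,c')$. As $s\notin\operatorname{cov}(u')$, Theorem 2.1(d) gives $s\not\le u'$. So $u=su'$ is $c$-sortable, with
$$\operatorname{Inv}(u)\cap P=\operatorname{Inv}(p),\qquad\operatorname{cov}(u)\setminus\{s\}=\operatorname{cov}(p).$$
If $s\notin\operatorname{cov}(u)$, then $u$ matches $p$. Otherwise $\operatorname{cov}(p)=\operatorname{cov}(u_{\langle s\rangle})$. Applying (C2) in $P$ to the coefficient of $\alpha_s$ gives $\operatorname{Inv}(p)\subseteq W_{\langle s\rangle}$. Hence $u_{\langle s\rangle}$ matches $p$.

For (B), Lemma 4.6 gives $u\le w$, so $\hat u=s\vee u$ exists and is sortable. We have $\operatorname{cov}(\hat u)\setminus\{s\}=\operatorname{cov}(u)$, trivially if $s\le u$ and by Lemma 4.2(b) otherwise. By (C1) and induction, $s\hat u$ matches some $p'$ relative to $(sw,c')$. Then $p=sp's$ satisfies $\operatorname{cov}(p)=\operatorname{cov}(u)$.

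*Case 3: $s\in\operatorname{cov}(w)$.* By Theorem 2.1(d), the reflections of $P$ in $W_{\langle s\rangle}$ are those of $P(w_{\langle s\rangle})$. If the given element $p$ or $u$ is not above $s$, we apply induction to $w_{\langle s\rangle}$ in $W_{\langle s\rangle}$. The resulting pair also matches relative to $w$.

Otherwise, by Lemma 4.4(b), we may apply induction to $sp$ or $su$ relative to $(w,c')$. This gives a matching pair $(u',p')$. Since $s\in P$ and $s$ is not an inversion of one of them, it is an inversion of neither. So $u=su'$ and $p=sp'$ are sortable for $c$ and $c_w$, and $\operatorname{Inv}(u)\cap P=\operatorname{Inv}(p)$.

By (C1), their cover reflections other than $s$ agree. By Theorem 2.1(d) and (C2), we have $s\in\operatorname{cov}(u)$ if and only if all other cover reflections of $u$ lie in $W_{\langle s\rangle}$. The same holds for $p$. Hence $u$ matches $p$. ∎

*Proof of Theorem 3.2.* We construct the bijection by induction on finite $m$, starting from the trivial case $m=0$. The case $m=\infty$ is the union of the finite cases.

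Write $x=w*z$, and let $(p_1,\dots,p_{m-1})$ be the multichain of $z$ in $P(w)$. Put $u_1=w$, and let $u_{i+1}$ be the match of $p_i$. Matching elements have the same cover subgroup, so Propositions 4.1 and 4.7 show that this is a bijection. Formula (1) follows by induction from (2) and the equality $\operatorname{Inv}(p_i)=\operatorname{Inv}(u_{i+1})\cap P(w)$.

By Proposition 4.3 and (1), we have $x\le y$ if and only if
$$\operatorname{Inv}(u_i)\cap P(u_{i-1})\subseteq\operatorname{Inv}(v_i)\cap P(v_{i-1})\quad\text{for all } i.\tag{3}$$

Assume (3). Its left side contains $\operatorname{cov}(u_i)$. Hence $P(u_i)\subseteq P(v_{i-1})$, and $u_i\le v_i$ by Lemma 4.6.

Conversely, assume the two conditions. By the vertical condition, the left side of (3) lies in $\operatorname{Inv}(v_i)$. This settles $i=1$. For $i\ge2$, the left side equals $\operatorname{Inv}(p)$, where $p\in P(u_{i-1})$ is the match of $u_i$.

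Take the linear form given by (C3) for $v_{i-1}$. It is nonnegative on the simple roots of $P(u_{i-1})$, because $u_{i-1}\le v_{i-1}$. It vanishes on the roots of $\operatorname{cov}(p)=\operatorname{cov}(u_i)$, by the diagonal condition. By (C2) it vanishes on the roots of $\operatorname{Inv}(p)$. Hence $\operatorname{Inv}(p)\subseteq P(v_{i-1})$, which proves (3). ∎

## 5. Cover relations

We finish by describing the cover relations, both in the monoid and on multichains. For $y\in B$, let $D(y)$ be the set of generators that are suffixes of $y$. Reading and Thummar also conjecture a description of these relations [9, Conjecture 8.13]. We make no claim about that particular formulation.

**Theorem 5.1.** *Let $y\in\operatorname{Camb}^{(m)}(W,c)$ have head $v$.*

(a) *We have $D(y)=D(v)$, and $t\mapsto\pi(y\mathbf t^{-1})$ is a bijection from $D(y)$ to the set of lower covers of $y$.*

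(b) *Let $x$ and $y$ have multichains $(u_i)$ and $(v_i)$. Then $x\lessdot y$ if and only if the multichains differ at exactly one index $i$, and $v_i$ covers $u_i$ in the weak order restricted to the $c$-sortable $u$ with $P(u_{i+1})\subseteq P(u)\subseteq P(u_{i-1})$.*

*Proof.* (a) Write $y=v*z$, and put $D=D(v)$ and $K=D(y)$. Since $\Delta_D$ is a suffix of $\mathbf v$ and $\Delta_DB_D=B_D\Delta_D$, we have $D\subseteq K$. So the image of $y$ in $W$ lies in $vW_K$. As $\Delta_K$ is a suffix of $y$, every reflection of $vW_Kv^{-1}$ lies in the support $\operatorname{Inv}(v)$ of $N_y$. Hence $K\subseteq D$.

Each lower cover of $y$ lies below some $y\mathbf t^{-1}$, and so equals $\pi(y\mathbf t^{-1})$. It therefore suffices to show that $y$ has $|\operatorname{cov}(v)|$ lower covers. We induct on the rank, then on the length. Let $s$ be initial. If $\mathbf s\not\le y$, we restrict.

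Suppose that $\mathbf s\le y$. The lower covers of $y$ above $\mathbf s$ correspond to the lower covers of $\mathbf s^{-1}y$. There is one further lower cover if $y$ is a rotation at $s$, and none otherwise. By Lemma 4.2(b) and Theorem 2.1(d), $y$ is such a rotation exactly when $s\in\operatorname{cov}(v)$ and $\mathbf s\not\le z$. By Lemma 4.4, in this case the head of $\mathbf s^{-1}y$ has one cover reflection fewer than $v$, and in all other cases it has equally many. This completes the induction.

(b) If $x\le y$, the diagonal condition says that each sequence $(v_1,\dots,v_i,u_{i+1},u_{i+2},\dots)$ is a multichain. Two multichains that differ in a single entry satisfy the diagonal condition automatically. So these sequences form a weakly increasing chain from $x$ to $y$, and a cover changes only one entry. When only entry $i$ changes, Theorem 3.2 identifies $[x,y]$ with the interval $[u_i,v_i]$ of the restricted order. ∎

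The description of the $m$-Cambrian meet-congruence by join-irreducible elements, obtained for finite $W$ in [9, Section 8], now extends to all Coxeter groups.

**Corollary 5.2.** *The join-irreducible elements of $\operatorname{Camb}^{(m)}(W,c)$ are the elements $\mathbf j\,\mathbf t^k$, where $j\in W$ is $c$-sortable, $D(j)=\{t\}$ and $0\le k<m$. They are also join-irreducible in $\operatorname{Weak}^{(m)}(W)$. The fibers of $\pi$ form the largest meet-congruence that contracts none of the edges below these elements.*

*Proof.* The first two assertions follow from Theorem 5.1(a) and Proposition 4.1. For the last one, any meet-congruence of a meet-semilattice with finite lower intervals is the largest that contracts no edge below a join-irreducible element of its quotient [9, Theorem 2.9(h)]. ∎

The relation between $c$ and $c^{-1}$ studied in [9, Section 9] extends as well.

**Corollary 5.3.** *The elements of $B$ that are sortable for both $c$ and $c^{-1}$ are exactly the existing joins $\bigvee_{s\in S}\mathbf s^{k_s}$.*

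*Proof.* Powers of generators are sortable for every Coxeter element, and by Theorem 3.1 so are their joins.

Conversely, let $x=w*z\ne e$ be sortable for both. An initial letter $s$ of $c$ is final in $c^{-1}$, so $w$ is either $w_{\langle s\rangle}$ or $s\vee w_{\langle s\rangle}$. By induction on the rank, $w$ is the join of a set $K\subseteq S$, that is, the longest element of $W_K$. Thus $\operatorname{cov}(w)=K$, and $z$ is sortable for the restrictions of both $c$ and $c^{-1}$. By induction on the length, $z=\bigvee_{s\in K}\mathbf s^{k_s}$. Lemma 4.5(a) gives $w*\mathbf s^{k_s}=\mathbf s^{k_s+1}\vee\mathbf w$, and therefore $x=\bigvee_{s\in K}\mathbf s^{k_s+1}$. ∎
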